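\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\title{Revocable Clinching:\\ Tight Clock Auctions for Matroid Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Clinching gives an ascending auction of maximum welfare when the sets of
buyers that can be served form a matroid. Hirai and Sato carried this method
over to two-sided markets with polymatroidal sellers. We study buyers who need
goods from up to $k$ such markets at once, a model that includes the
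intersection of $k$ arbitrary matroids. Already for two matroids, the best
guarantee we know of for a deterministic prior-free clock auction is
$O(\log n)$, where $n$ is the number of buyers.
We prove that the optimal approximation ratio is $\Theta(\log k)$, independently
of $n$. Our two mechanisms reduce each market to a matroid, let buyers clinch
in a way that can be revoked at twice the price, and recover the transactions
at the end. The first runs in polynomial time and has ratio arbitrarily close
to $4k+1$. The second, which uses an optimization oracle, has ratio arbitrarily
close to $16\ln k+9$ on every $k$-extendible system. For single-minded buyers
with bundles of size at most $d$, it lowers the known ratio from $O(d)$ to
$O(\log d)$. We also prove that for divisible goods no constant ratio is
possible under two polymatroid constraints.
\end{abstract}

\section{Introduction}
In a {\it clock auction}, each buyer faces a personal price that only goes up,
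and may leave for good whenever it rises. The buyers who remain at the end are
served at their last prices. Milgrom and Segal~\cite{MS} developed this format
for spectrum reallocation. It has stronger incentive properties than the VCG
mechanism: it is obviously strategyproof~\cite{Li} and weakly group
strategyproof, and winners need not disclose their valuations.
These properties have a cost in welfare, since the auctioneer learns a
valuation only by losing the buyer.

D\"utting, Gkatzelis and Roughgarden~\cite{DGR} asked how large this cost is,
and in particular whether clock auctions can match the guarantees of the
ordinary greedy algorithm. The classical such guarantee is the ratio $k$ for
the intersection of $k$ matroids. To our knowledge, it has remained open
whether a clock auction can achieve any ratio depending on $k$ alone, even for
$k=2$. Two lines of work frame the question:
\begin{itemize}
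\item[(i)] For one matroid or polymatroid, Ausubel's clinching
rule~\cite{Ausubel} loses no welfare~\cite{BVSV,GMP}.
Hirai and Sato~\cite{HS} extended clinching to buyers who trade with many
polymatroidal sellers. They reduce the market to one polymatroid on the buyers
and recover the transactions by a polymatroidal flow. In their approach, the
effect of a clinch on the others is measured by the total amounts that they
can still obtain, regardless of which sellers supply them.
\item[(ii)] For an arbitrary downward-closed constraint on $n$ buyers,
Christodoulou, Gkatzelis and Schoepflin~\cite{CGS} gave a deterministic clock
auction of ratio $O(\log n)$. It keeps a feasible set of maximum revenue and
raises the lowest prices outside this set.
\end{itemize}
We determine, up to a constant factor, what happens between these extremes.

\paragraph{Our contribution.}
We consider several markets of the kind in~\cite{HS}, and buyers who need one
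unit from each of at most $k$ of them. We prove that the best ratio of a
deterministic prior-free clock auction is $\Theta(\log k)$
(Theorem~\ref{thm:main}). In particular it is constant for two matroids, and
for large $k$ it is exponentially better than the ratio of the greedy
algorithm. The upper bound holds for all $k$-extendible systems. Every
downward-closed family is $n$-extendible, so the bound $O(\log n)$ is a special
case. We also obtain ratio $O(k)$ in polynomial time (Theorem~\ref{thm:poly}).

Both mechanisms treat the sellers as in the reduce-and-recover scheme of~\cite{HS}. With several
markets, however, a clinch that affects nobody may be unavailable until almost
all welfare is lost. We therefore let buyers clinch provisionally, displacing
others if they offer twice their total price. In the first mechanism buyers
clinch one at a time, and in the second they clinch in groups.

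The main new step is a counting argument for the second mechanism
(Proposition~\ref{prop:count}). Displaced buyers can always be restored without
affecting the buyers who held a clinch together with them. Their loss can
therefore be charged to newer clinches only. We show that a clinch at price $c$
is charged $O(c\log k)$ over the whole auction.

Finally, we show that the passage from matroids to polymatroids, which is
harmless for one constraint, fails for two (Theorem~\ref{thm:divisible}).

\paragraph{Related work.}
Ratios independent of $n$ were known for constraints given by explicit
conflicts: $O(d)$ for single-minded buyers with bundles of size at most
$d$~\cite{DGR}, and a constant for matchings~\cite{DRT}. For knapsack
constraints, \cite{DGR} rules out the ratio $O(\log^{1-\delta}n)$ for each
$\delta>0$, using an instance with two maximal feasible sets. Our bound in
Theorem~\ref{thm:main}(ii) is a simple variant of this two-block obstruction.
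We include it for completeness and claim no novelty for it.
Randomized and Bayesian clock auctions are studied in~\cite{CGS,FGGS}, and
the recent preprint~\cite{Tight} addresses the remaining gaps for general
downward-closed constraints. Gkatzelis, Markakis and Roughgarden~\cite{GMR}
extended clock auctions to several levels of service.

Two ingredients of our mechanisms come from elsewhere. The rule of raising a
lowest losing price is from~\cite{CGS}. Displacement at twice the weight is
standard in streaming and buyback algorithms~\cite{Ash,CK,CGQ,FKMSZ}.
Our first mechanism is such an algorithm, applied to buyers who return with
higher prices, and its analysis follows that literature. Those algorithms have
ratio linear in $k$.

\paragraph{Organization of this paper.}
Section~\ref{sec:result} contains the model, the results and some
applications. Section~\ref{sec:mech} describes the mechanisms.
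Their limitations are the subject of Section~\ref{sec:discussion}, and the
longer proofs are collected in Section~\ref{sec:proofs}.

\paragraph{Notation.}
We write $x(S):=\sum_{i\in S}x_i$ and $S+i:=S\cup\{i\}$, and put
$H_k:=1+\frac12+\dots+\frac1k$. A monotone submodular function $f$ with
$f(\emptyset)=0$ defines the polymatroid
$P(f):=\{x\ge0\mid x(S)\le f(S)\text{ for all }S\}$. We refer to~\cite{Sch} for
matroid theory. A nonempty downward-closed family $\F\subseteq2^N$ is
{\it $k$-extendible}~\cite{Mestre} if, whenever $I\subseteq J\in\F$,
$i\notin J$ and $I+i\in\F$, there is $Y\subseteq J\setminus I$ with $|Y|\le k$
and $(J\setminus Y)+i\in\F$.

\section{Main result}\label{sec:result}
Let $N$ be a set of $n$ buyers, and consider any number of {\it markets}.
Market $h$ is a bipartite graph $(N^h,M^h,E^h)$ between buyers $N^h\subseteq N$
and sellers $M^h$. Let $E^h_u$ be the set of its edges at node $u$. Each seller
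$j\in M^h$ has an integer-valued monotone submodular function $f_j$ on $E^h_j$
with $f_j(\emptyset)=0$. A set $S\subseteq N^h$ is {\it servable} in $h$ if
there is an integer transaction vector $w\ge0$ on $E^h$ with
\[
w|_{E^h_j}\in P(f_j)\quad(j\in M^h),\qquad w(E^h_i)=1\quad(i\in S).
\]
Each buyer belongs to at most $k$ markets and needs a unit from all of them.
Thus the family of {\it feasible} sets is
\[
\F:=\{S\subseteq N\mid S\cap N^h\text{ is servable in $h$ for every market $h$}\}.
\]
We call this a {\it $k$-market system}. A market with one seller can represent
any matroid, through its rank function. Hence every intersection of $k$
matroids is a $k$-market system. We discard buyers $i$ with $\{i\}\notin\F$.

Buyer $i$ has a private valuation $v_i$ for being served, and quasi-linear
utility. The auctioneer knows $\F$. About the valuations it knows only a unit
of money:
\begin{assumption}\label{ass}
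Each $v_i$ is zero or at least $1$.
\end{assumption}

A {\it clock auction} maintains a set $A$ of {\it active} buyers, initially
$N$, and a price $c_i$ for each buyer, initially $0$. In each step it offers an
active buyer $i$ a higher price, possibly $\infty$, chosen deterministically
from the earlier answers. If $i$ accepts, the offer becomes the new $c_i$.
Otherwise $i$ leaves $A$, and $c_i$ remains the last accepted price. The
auction must stop with $A\in\F$, and it then serves each $i\in A$ at price
$c_i$. A {\it truthful} buyer accepts exactly the offers that are at most
$v_i$. Every clock auction is individually rational, obviously strategyproof
and weakly group strategyproof~\cite{Li,MS}, so only welfare is at issue.
The auction has {\it ratio} $\rho$ if, for all valuations and truthful buyers,
its final set satisfies
\[
\rho\, v(A)\ge\max_{S\in\F}v(S).
\]

\begin{theorem}\label{thm:main}
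Let $k\ge1$ and $\eps>0$.
\begin{itemize}
\item[{\rm (i)}] Every $k$-market system, and more generally every
$k$-extendible system, has a clock auction of ratio $1+8(1+\eps)(1+2\ln k)$.
\item[{\rm (ii)}] There is an intersection of $k$ partition matroids on which
no clock auction has ratio less than $H_k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:poly}
Every $k$-market system has a clock auction of ratio $1+4(1+\eps)k$ in which
each step takes polynomial time, given value oracles for the functions $f_j$.
\end{theorem}

Both auctions make at most $2+\log_{1+\eps}\max\{1,v_i\}$ offers to buyer $i$.

\begin{remark}
If buyer $i$ also has a private budget $B_i$, it leaves when the offer exceeds
$\min\{v_i,B_i\}$. With Assumption~\ref{ass} imposed on these minima, both
guarantees hold for the liquid welfare of~\cite{DPL}.
\end{remark}

\subsection{Applications}
{\it Complementary resources.}
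Suppose that an advertiser needs both a display slot and a video slot, sold by
two groups of publishers with polymatroid constraints as in~\cite{HS}. This is
a $2$-market system. Theorem~\ref{thm:poly} gives ratio $9+8\eps$ in polynomial
time, in place of $O(\log n)$.

{\it Single-minded buyers.}
Suppose that each buyer wants one copy of each item in a known bundle of at
most $d$ items, and that items have arbitrary stocks. Each item is a market
with one seller, so $k=d$. Theorem~\ref{thm:main} shows that the optimal ratio
is $\Theta(\log d)$.

{\it Interference graphs.}
Suppose that the feasible sets are the stable sets of a graph in which no
vertex has $k+1$ pairwise nonadjacent neighbors. This family is $k$-extendible.
We obtain ratio $O(\log\Delta)$ for graphs of maximum degree $\Delta\ge2$.

\section{Revocable Clinching Auctions}\label{sec:mech}
\subsection{Reduction and recovery}
As in~\cite{HS}, we first eliminate the sellers. The following is a standard
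consequence of polymatroid induction and of the integrality of polymatroidal
flows.
\begin{theorem}[McDiarmid~\cite{McD}, Lawler and Martel~\cite{LM}]
\label{thm:induction}
The servable sets of market $h$ are the independent sets of a matroid
$\mathbf M^h$ on $N^h$. Given value oracles, one can decide in polynomial time
whether a set is servable and, if so, find a transaction vector for it.
\end{theorem}

\begin{lemma}\label{lem:ext}
Every $k$-market system is $k$-extendible.
\end{lemma}
\begin{proof}
Let $I,J,i$ be as in the definition. For each market $h$ of $i$ in which
$(J\cap N^h)+i$ is dependent, this set has a unique circuit. Since $I+i\in\F$,
the circuit has an element of $J\setminus I$. Put one such element into $Y$.
\end{proof}

Our mechanisms maintain a feasible set $W\subseteq A$ of {\it holders}, the
buyers who currently hold a clinch. Holders are not assigned to sellers during
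the auction. When $W=A$ the auction stops, and Theorem~\ref{thm:induction}
recovers the transactions in each market. Both mechanisms obey two rules:
\begin{itemize}
\item[(R1)] No offer is made to a holder.
\item[(R2)] If $W$ is replaced by $W'$, then
$c(W'\setminus W)\ge2c(W\setminus W')$.
\end{itemize}
A {\it clinch} is an event in which a buyer enters $W$, and its {\it price} is
the price of that buyer at that time. A buyer may clinch several times.
Let $\Phi$ be the sum of the prices of all clinches.

\begin{lemma}\label{lem:phi}
At the end of the auction, $\Phi\le2c(W)$.
\end{lemma}
\begin{proof}
By (R1), offers do not change $c(W)$. By (R2), each replacement increases
$c(W)$ by at least half the total price of the new clinches.
\end{proof}

In both mechanisms the first offer to a buyer is $1$, and each later offer is
$(1+\eps)c_i$. Fix a feasible set $O$ of maximum welfare.

\begin{lemma}\label{lem:value}
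If $c(O\setminus W)\le\beta\Phi$ at the end, then
$v(O)\le(1+2(1+\eps)\beta)\,v(W)$.
\end{lemma}
\begin{proof}
A buyer who has left satisfies $v_i\le(1+\eps)c_i$. For a buyer who declined
the first offer, this is Assumption~\ref{ass}. By Lemma~\ref{lem:phi},
$v(O\setminus W)\le2(1+\eps)\beta\,c(W)$. Finally, $c(W)\le v(W)$ and
$v(O\cap W)\le v(W)$.
\end{proof}

\subsection{First Mechanism}
In Algorithm~\ref{alg:one}, a buyer who has just accepted an offer tries to
displace one holder in each of its markets.

\begin{algorithm}[htb]
\caption{Revocable clinching by single buyers}\label{alg:one}
\begin{algorithmic}[1]
\STATE $A:=N$, $W:=\emptyset$, $c:=0$.
\WHILE{$W\ne A$}
\STATE Choose $i\in A\setminus W$, offer $\max\{1,(1+\eps)c_i\}$, and update
$c_i$ or $A$.
\IF{$i$ accepted}
\STATE Let $T$ be the set of markets $h$ of $i$ in which $(W\cap N^h)+i$ has a
circuit $C^h$.
\STATE For $h\in T$, let $g_h$ be a member of $C^h\setminus\{i\}$ of lowest
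price.
\STATE If $c_i\ge2\sum_{h\in T}c_{g_h}$, set
$W:=(W\setminus\{g_h\mid h\in T\})+i$.
\ENDIF
\ENDWHILE
\end{algorithmic}
\end{algorithm}

Line~7 keeps $W$ feasible, and (R1) and (R2) hold. The circuits can be found in
polynomial time by Theorem~\ref{thm:induction}. Theorem~\ref{thm:poly} thus
follows from Lemma~\ref{lem:value} and the next bound, which is proved in
Section~\ref{sec:proof-one}.

\begin{proposition}\label{prop:one}
At the end of Algorithm~\ref{alg:one}, $c(O\setminus W)\le2k\Phi$.
\end{proposition}

\subsection{Second Mechanism}
Now let $\F$ be any $k$-extendible system. Algorithm~\ref{alg:two} selects as
holders a feasible set of maximum total price, counting the prices of the
current holders twice. It always makes its offer to a cheapest non-holder, so
that buyers of similar valuations are present together and can clinch as a
group.

\begin{algorithm}[htb]
\caption{Revocable clinching by groups}\label{alg:two}
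\begin{algorithmic}[1]
\STATE $A:=N$, $W:=\emptyset$, $c:=0$. Offer $1$ to each buyer, and update $c$
and $A$.
\LOOP
\STATE Replace $W$ by a set $F\in\F$ with $F\subseteq A$ that maximizes
$c(F)+c(F\cap W)$.
\STATE If $W=A$, stop.
\STATE Choose $i\in A\setminus W$ with minimum $c_i$, offer $(1+\eps)c_i$, and
update $c_i$ or $A$.
\ENDLOOP
\end{algorithmic}
\end{algorithm}

In both algorithms, choices and ties are resolved by a fixed rule. Rule (R1) is
clear.

\begin{lemma}\label{lem:stable}
Line 3 satisfies {\rm (R2)}, and after it we have
\begin{equation}\label{eq:stable}
c(F\setminus W)\le2c(W\setminus F)\qquad(F\in\F,\ F\subseteq A).
\end{equation}
\end{lemma}
\begin{proof}
Let $W^-$ and $W$ be the holders before and after line~3. Put $q_i:=2c_i$ for
$i\in W^-$ and $q_i:=c_i$ otherwise. Every feasible $F\subseteq A$ satisfies
$q(F\setminus W)\le q(W\setminus F)$. The choice $F=W^-$ gives (R2), and
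$c\le q\le2c$ gives~\eqref{eq:stable}.
\end{proof}

For $\tau>0$, let $D_\tau$ be the set of buyers in $O$ who leave the auction
and whose last accepted price is at least $\tau$. Define
\[
\psi(x):=\begin{cases}
0&\text{if }x\le1/(4k),\\
\min\{4x,k\}&\text{if }x>1/(4k).
\end{cases}
\]

\begin{proposition}\label{prop:count}
Let $p_1,\dots,p_r$ be the prices of all clinches in Algorithm~\ref{alg:two}.
For every $\tau>0$,
\[
|D_\tau|\le\sum_{l=1}^r\psi(p_l/\tau).
\]
\end{proposition}
We prove this in Section~\ref{sec:proof-two}. It implies our main bound.

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
By Lemma~\ref{lem:ext}, it suffices to treat $k$-extendible systems. For $p>0$,
\[
\int_0^\infty\psi(p/\tau)\,d\tau
=\int_0^{4p/k}k\,d\tau+\int_{4p/k}^{4kp}\frac{4p}{\tau}\,d\tau
=4p(1+2\ln k).
\]
Hence $c(O\setminus W)=\int_0^\infty|D_\tau|\,d\tau\le4(1+2\ln k)\Phi$, and
Lemma~\ref{lem:value} applies.
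\end{proof}

\subsection{Examples}
We first show how the usual clinching rule fails with two markets. Let the
buyers be the edges of a bipartite graph, and let $\F$ consist of the
matchings. Take $m$ disjoint edges $a_lb_l$ of valuation $1$, and $m$ edges
$a_lb_0$ of valuation $2$. Suppose that one common clock rises, and that a
buyer clinches only if it can be added to every feasible set of active buyers.
Nobody clinches before the clock passes $1$. Then all edges $a_lb_l$ leave, and
the welfare is $2$ instead of $m+1$.

We next show why groups are useful. Let buyer $0$ conflict with each of
$k\ge2$ mutually compatible buyers, and let all valuations be $1$. If
Algorithm~\ref{alg:one} begins with buyer $0$, nobody can displace this buyer,
and the welfare is $1$. Algorithm~\ref{alg:two} serves the other $k$ buyers.

\section{Discussion}\label{sec:discussion}
Line~3 of Algorithm~\ref{alg:two} asks for a feasible set of maximum weight.
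This takes polynomial time for two matroids or for matchings, but it is NP-hard
in general. Some such cost is unavoidable. For large $k$, no polynomial-time
algorithm approximates $k$-dimensional matching within $k/13$ unless
$\mathrm{NP}\subseteq\mathrm{BPP}$~\cite{LST}. Under that assumption, the order
of the ratio in Theorem~\ref{thm:poly} is the best possible in polynomial time.

The clinching auctions in~\cite{GMP,HS} sell divisible goods, so it is natural
to ask whether our results extend to intersections of polymatroids. In this
setting the feasible allocations form a polytope $P\subseteq\mathbb R_+^N$,
valuations and offers are per unit, and the welfare of $x\in P$ is
$\sum_iv_ix_i$. As in~\cite{GMR}, a {\it divisible clock auction} maintains a
vector $x\in P$ of clinched amounts, initially zero. Between offers it may
increase $x_i$ for active buyers $i$. It never decreases $x$, and its outcome
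is the final $x$. For one polymatroid, such auctions come arbitrarily close to
the maximum welfare as the price steps shrink. For two we have the following.

\begin{theorem}\label{thm:divisible}
For infinitely many $n$, there is an intersection of two polymatroids on $n$
buyers for which every divisible clock auction has ratio
$\Omega\bigl(\sqrt{\log n/\log\log n}\bigr)$.
\end{theorem}

The proof is in Section~\ref{sec:proof-div}. It uses only stock constraints and
the polymatroid of a position auction. Informally, the obstacle is (R1): a
buyer who holds a small amount may deserve much more, so the auction cannot
leave its price unchanged.

Several questions remain.
\begin{itemize}
\item We have not determined the constant in Theorem~\ref{thm:main}. For two
matroids, our bounds place the optimal ratio between $3/2$ and $9$.
\item Our lower bounds concern deterministic auctions. Randomization may
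improve the dependence on $k$, and may avoid Theorem~\ref{thm:divisible}.
\item The greedy algorithm has ratio $k$ on the larger class of $k$-systems.
We do not know whether clock auctions have a ratio depending only on $k$ there.
\end{itemize}

\section{Proofs}\label{sec:proofs}
\subsection{Proof of Proposition~\ref{prop:one}}\label{sec:proof-one}
Let $D$ be the set of buyers in $O$ who leave with a positive price. Each
$i\in D$ belongs to some market, since otherwise it would clinch and never be
displaced. Consider the iteration in which $i$ accepted its last price $c_i$.
For each market $h$ of $i$, define $\theta^h_i$ as follows. If $i$ clinched in
this iteration, put $\theta^h_i:=c_i$. Otherwise, put $\theta^h_i:=c_{g_h}$ for
$h\in T$ and $\theta^h_i:=0$ for $h\notin T$, using the prices of this
iteration. In both cases
\begin{equation}\label{eq:theta}
c_i\le2\sum_{h:\,i\in N^h}\theta^h_i.
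\end{equation}

Let $R^h_\tau$ be the set of buyers in $N^h$ who make a clinch of price at
least $\tau>0$. By (R1), the price of a holder is the price of its latest
clinch. Thus, if $\theta^h_i\ge\tau$, then $i\in R^h_\tau$ or
$C^h\setminus\{i\}\subseteq R^h_\tau$. In either case $R^h_\tau$ spans $i$ in
$\mathbf M^h$. Since $D\cap N^h$ is independent,
\[
|\{i\in D\cap N^h\mid\theta^h_i\ge\tau\}|\le|R^h_\tau|.
\]
Integration over $\tau$ shows that $\sum_{i\in D\cap N^h}\theta^h_i$ is at most
the total price of the clinches of buyers in $N^h$. Each clinch is counted in
at most $k$ markets, so~\eqref{eq:theta} gives $c(D)\le2k\Phi$. \qed

\subsection{Proof of Proposition~\ref{prop:count}}\label{sec:proof-two}
We use extendibility in the following form.

\begin{lemma}\label{lem:exchange}
Let $I\subseteq J\in\F$, and let $X$ be disjoint from $J$ with $I\cup X\in\F$.
Then there is $Y\subseteq J\setminus I$ with $|Y|\le k|X|$ and
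$(J\setminus Y)\cup X\in\F$.
\end{lemma}
\begin{proof}
Insert the elements of $X$ one at a time. At each step, apply the definition
with $I$ enlarged by the elements already inserted.
\end{proof}

The next lemma bounds the size of a group that does not clinch. Holders whom
the group need not affect do not appear in the bound.

\begin{lemma}\label{lem:local}
Consider the state after an execution of line 3. Let $Z\subseteq W$ and
$X\subseteq A\setminus W$ satisfy $Z\cup X\in\F$, and suppose that
$c_i\ge\tau$ for all $i\in X$. Then
\[
|X|\le\sum_{g\in W\setminus Z}\psi(c_g/\tau).
\]
\end{lemma}
\begin{proof}
Partition $W\setminus Z$ into three sets:
\begin{align*}
Q^+&:=\{g\in W\setminus Z\mid c_g>k\tau/4\},\\
Q^0&:=\{g\in W\setminus Z\mid \tau/(4k)<c_g\le k\tau/4\},\\
Q^-&:=\{g\in W\setminus Z\mid c_g\le\tau/(4k)\}.
\end{align*}
We first shrink $X$ so that it does not affect $Q^+$. As $Z\cup Q^+\in\F$,
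Lemma~\ref{lem:exchange} lets us insert $Q^+$ into $Z\cup X$ while keeping $Z$.
This gives $X'\subseteq X$ with
\[
|X\setminus X'|\le k|Q^+|,\qquad Z\cup Q^+\cup X'\in\F.
\]
By the same lemma, we can now insert $X'$ into $Z\cup Q^+\cup Q^-$ while
keeping $Z\cup Q^+$. This gives $Y\subseteq Q^-$ with
\[
|Y|\le k|X'|,\qquad F:=Z\cup Q^+\cup(Q^-\setminus Y)\cup X'\in\F.
\]
Here $F\subseteq A$, $F\setminus W=X'$ and $W\setminus F=Q^0\cup Y$.
By~\eqref{eq:stable},
\[
\tau|X'|\le c(X')\le2c(Q^0)+2c(Y)\le2c(Q^0)+\frac{\tau|X'|}{2}.
\]
Therefore $|X'|\le4c(Q^0)/\tau$, and
\[
|X|\le k|Q^+|+\frac{4c(Q^0)}{\tau}=\sum_{g\in W\setminus Z}\psi(c_g/\tau).
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
Call an iteration {\it marked} if it reaches line~5 and the buyer chosen there
has price at least $\tau$ before the offer. By the choice in line~5, all active
non-holders have price at least $\tau$ in a marked iteration. Number the marked
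iterations $1,\dots,s$. Let $W_t$ and $c^t$ be the holders and the prices after
line~3 of the $t$-th one, and put $W_0:=\emptyset$.

Each $i\in D_\tau$ leaves in a marked iteration, and is not a holder in that
iteration. Hence there is a smallest $t\ge1$ with $i\notin W_t$, and $i$ is
still active after line~3 of marked iteration $t$. Let $X_t$ be the set of
buyers in $D_\tau$ with this smallest index $t$. The sets $X_1,\dots,X_s$
partition $D_\tau$.

Put $Z_t:=W_t\cap W_{t-1}$. We claim that $Z_t\cup X_t\in\F$. For $t=1$ this
set is $X_1\subseteq O$. For $t>1$, the minimality of $t$ gives
$X_t\subseteq W_{t-1}$, so $Z_t\cup X_t\subseteq W_{t-1}$. Thus
Lemma~\ref{lem:local} applies in every marked iteration, and
\begin{equation}\label{eq:sum}
|D_\tau|=\sum_{t=1}^s|X_t|
\le\sum_{t=1}^s\ \sum_{g\in W_t\setminus W_{t-1}}\psi(c^t_g/\tau).
\end{equation}
To each pair $(t,g)$ in this sum, assign the latest clinch of $g$ up to and
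including marked iteration~$t$. By (R1), its price is $c^t_g$. For $t>1$, it
occurs after marked iteration $t-1$, because $g\notin W_{t-1}$. Distinct pairs
therefore receive distinct clinches. Since $\psi\ge0$, the right side
of~\eqref{eq:sum} is at most $\sum_l\psi(p_l/\tau)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}(ii)}
Take two blocks of buyers, $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$.
For $h=1,\dots,k$, let the $h$-th partition matroid allow at most one buyer
from each pair $\{a_l,b_{l+h}\}$, with indices modulo $k$. A set is feasible
exactly when it lies within one block.

We answer the offers as follows. When a block has $j$ active buyers, a member
of it accepts an offer if and only if the offer is at most $k/j$. If it leaves,
we set its valuation to $k/j$. These thresholds only increase. Hence the
answers given so far are always truthful, provided that the active buyers are
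assigned the current threshold of their block. This profile changes only
finitely often, so the auction stops.

At the end one block is empty, and its total valuation is $kH_k$. The active
buyers of the other block have total valuation at most $k$. \qed

\subsection{Proof of Theorem~\ref{thm:divisible}}\label{sec:proof-div}
Fix an integer $L\ge2$, and put
\[
K:=L^{L+1},\qquad d_\ell:=K^{L-\ell},\qquad a_\ell:=(KL)^\ell
\qquad(\ell=0,\dots,L).
\]
There are $d_0$ groups of $d_0$ buyers each, so $n=L^{2L(L+1)}$. The two
polymatroids are given by
\[
x(G)\le1\quad\text{for each group }G,
\qquad\text{and}\qquad
x(S)\le\sqrt{|S|}\quad(S\subseteq N).
\]
We show that the ratio is at least $L/21$. This suffices, since
$L=\Theta(\sqrt{\log n/\log\log n})$. We may assume that the auction ends with
an infinite offer to each remaining buyer, as this does not change $x$.

\paragraph{The valuations.}
Each group has a {\it level}, initially $0$. A member of a group of level
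$\ell$ accepts an offer if and only if the offer is at most $a_\ell$. If it
leaves, we set its valuation to $a_\ell$. At the moment when the number of
active members falls to $d_{\ell+1}$, we promote the group to level $\ell+1$ if
both of the following hold:
\begin{itemize}
\item[(a)] The members who left at level $\ell$ have clinched more than $1/L$
in total.
\item[(b)] Fewer than $d_{\ell+1}$ groups have reached level $\ell+1$ so far.
\end{itemize}
Otherwise the group stays at level $\ell$ forever. By (a) and $x(G)\le1$, no
group reaches level $L$. Levels only increase. As in the preceding proof, the
auction therefore stops, and all answers are truthful for the resulting
valuations.

Let $m_\ell$ be the number of groups of final level $\ell$, and put
$U:=\sum_\ell a_\ell m_\ell$. At most $d_\ell$ groups reach level $\ell$, so
$m_\ell\le d_\ell$. Let $\ell^*$ be the largest level $\ell$ reached by exactly
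$d_\ell$ groups. It exists because level $0$ qualifies. Then
\begin{equation}\label{eq:U}
U\ge a_{\ell^*}d_{\ell^*}=L^{\ell^*}K^L\ge K^L.
\end{equation}
A group of final level $\ell$ has $d_\ell$ members of valuation $a_\ell$.
Call the first $d_\ell-d_{\ell+1}$ of them to leave {\it early}, and the other
$d_{\ell+1}$ {\it late}. Call the members who left at lower levels {\it old}.

\paragraph{The optimum.}
Give $1/(3d_\ell)$ to each early or late member of each group of final level
$\ell$. This allocation has welfare $U/3$ and satisfies the group constraints.
Consider a nonempty $S\subseteq N$. Its members in groups with
$d_\ell\ge\sqrt{|S|}$ receive at most $\sqrt{|S|}/3$ in total. Each other final
level $\ell$ contributes at most $m_\ell/3\le d_\ell/3$, and these geometric
terms sum to at most $2\sqrt{|S|}/3$. Hence the allocation is feasible.

\paragraph{The auction.}
We split the welfare of the final $x$ into four parts.
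\begin{itemize}
\item An old member of a group of final level $\ell$ has valuation at most
$a_\ell/L$. Since $x(G)\le1$, old members contribute at most $U/L$.
\item By~\eqref{eq:U}, early members of groups of final level $\ell<\ell^*$
contribute at most
\[
\sum_{\ell<\ell^*}a_\ell d_\ell=K^L\sum_{\ell<\ell^*}L^\ell\le\frac{2U}{L}.
\]
\item A group of final level $\ell\ge\ell^*$ satisfied (b), by the choice of
$\ell^*$, and so it failed (a). The early members of these groups contribute at
most $U/L$.
\item The late members of all groups of final level $\ell$ together receive at
most $\sqrt{m_\ell d_{\ell+1}}\le m_\ell/L+Ld_{\ell+1}$. By~\eqref{eq:U} and
$K=L^{L+1}$, late members contribute at most
\[
\frac UL+K^{L-1}\sum_{\ell=0}^{L-1}L^{\ell+1}
\le\frac UL+2L^LK^{L-1}\le\frac{3U}{L}.
\]
\end{itemize}
The welfare is thus at most $7U/L$, while the optimum is at least $U/3$. \qed

\end{document}
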